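\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\NN{{\mathbb N}}
\def\D{{\Delta}}
\def\G{{\Gamma}}
\def\va{{\mathbf a}}
\def\vb{{\mathbf b}}
\def\vc{{\mathbf c}}
\def\1{{\mathbf 1}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Vertex cover algebras, exchanges and odd cycles]
{Vertex cover algebras,\\ exchanges and odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herzog, Hibi, Trung and Zheng proved that all subcomplexes of a simplicial
complex have standard graded vertex cover algebras exactly when the complex
has no special odd cycle. We derive this from a single exchange argument,
without the coloring theorems for balanced hypergraphs. The argument treats
one facet at a time, and therefore also gives a formula for the powers of an
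arbitrary squarefree monomial ideal.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $\D$ is a simplicial complex on $[n]=\{1,\ldots,n\}$ with
nonempty facets. For $\vc\in\NN^n$ and $F\subseteq[n]$ put
$\vc(F)=\sum_{i\in F}c_i$. One calls $\vc$ a {\em $k$-cover} if
$\vc(F)\ge k$ for every facet $F$. Given a field $K$ and
$S=K[x_1,\ldots,x_n]$, the monomials $x^\vc t^k$ with $\vc$ a $k$-cover span
a graded $S$-subalgebra $A(\D)$ of $S[t]$, the {\em vertex cover algebra}
introduced in \cite{HHT}. It is the symbolic Rees algebra of
\[
I^*(\D)=\bigcap_{F\text{ facet}}P_F,\qquad P_F=(x_i:\ i\in F).
\]
For $k\ge1$ the monomial $x^\vc$ lies in $I^*(\D)^k$ precisely when $\vc$ is
a sum of $k$ 1-covers. So $A(\D)$ is standard graded if and only if every
$k$-cover is such a sum, and it needs no generator of degree 2 if and only if
this holds for $k=2$.

Herzog, Hibi, Trung and Zheng gave two characterizations. The first
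\cite[Theorem 1.4]{HHTZ} restates standard gradedness as the Mengerian
property of the complex of minimal vertex covers. It follows by unwinding the
definitions, which we do in Section 1. That proof avoids the polarizations of
\cite{HHTZ}, but it is in substance the one given by the membership criteria
of H\`a and Trung \cite{HT}, and we claim no improvement on theirs.

The combinatorial difficulty lies in the second characterization
\cite[Theorem 2.2]{HHTZ}, which we regard as the main theorem: $A(\G)$ is
standard graded for every subcomplex $\G$ of $\D$ if and only if $\D$ has no
special odd cycle, that is, its facets form a balanced hypergraph. The proof
in \cite{HHTZ} quotes a coloring theorem of Berge \cite{Be1,Be2}. Written out
in full, the established argument has three stages. One shows that every
polarization of $\D$ is again balanced. One proves that balanced hypergraphs
are 2-colorable, by induction on the vertices or by the algorithm of Cameron
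and Edmonds \cite{CE}. Finally one applies this theorem repeatedly to the
hypergraphs induced on two color classes of a $k$-coloring. See
\cite[Chapter 83]{Sch} and \cite[Section 1]{ST} for later accounts of the
coloring theorems.

In Section 2 these stages are replaced by one lemma. If a facet $F$ lacks a
color and repeats another, we exchange these two colors on a greedily chosen
set. Either this improves the coloring, or the list of choices, read
backwards, contains a special odd cycle through $F$. No 2-coloring theorem is
needed, there is no induction on the complex, and no auxiliary hypergraph has
to be shown balanced. The hypothesis enters once, and only for the facet $F$.
For this reason the same proof gives the stronger, facet-by-facet statement
of Section 3.

Several ingredients are borrowed. Splitting a vertex into copies is the idea
behind polarization in \cite{HHTZ}, and measuring progress by the number of
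colors in each edge is Berge's device. Repairing a coloring by successive
exchanges, with an odd cycle as the only obstruction, goes back to K\"onig's
alternating paths \cite{Ko}. The closest relatives of our lemma are the
arguments of this kind by Fournier and Las Vergnas \cite{FL} and D\'efossez
\cite{De}, who deal with two colors and obtain finer information about the
cycle. What we contribute is the short form of the exchange in
Lemma~\ref{exchange} and its direct use for covers of every order. None of
the cited results is used in the proofs.

\section{The Mengerian property}

A {\em vertex cover} of $\D$ is a set of vertices which meets all facets. Let
$\D^*$ be the complex having the minimal vertex covers as facets, and let $M$
be the $m\times n$ matrix whose rows are their incidence vectors. Then $\D^*$
is said to be {\em Mengerian} if, for each $\vc\in\NN^n$,
\[
\min\{\va\cdot\vc:\ \va\in\NN^n,\ M\va\ge\1\}
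=\max\{\vb\cdot\1:\ \vb\in\NN^m,\ M^T\vb\le\vc\}.
\]

\begin{Theorem}[{\cite[Theorem 1.4]{HHTZ}}]\label{Mengerian}
The complex $\D^*$ is Mengerian exactly when $A(\D)$ is standard graded.
\end{Theorem}

\begin{proof}
Let $k\ge1$. The inequality $M\va\ge\1$ says that $\{i:\ a_i=0\}$ contains no
vertex cover, that is, the support of $\va$ contains a facet. Hence the
minimum equals $\min_F\vc(F)$, and it is at least $k$ if and only if $\vc$ is
a $k$-cover. The 1-covers are the vectors which dominate a row of $M$. Hence
the maximum is at least $k$ if and only if $\vc$ is a sum of $k$ 1-covers.
The two sides therefore agree for all $\vc$ if and only if, for all $k\ge1$,
the $k$-covers are the sums of $k$ 1-covers.
\end{proof}

\section{Special odd cycles}

By a {\em subcomplex} $\G\subseteq\D$ we mean a complex generated by some of
the facets of $\D$. A {\em special cycle} of length $s\ge2$ is a sequence
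$v_1,F_1,\ldots,v_s,F_s,v_{s+1}=v_1$ of distinct vertices and distinct facets
with
\[
F_i\cap\{v_1,\ldots,v_s\}=\{v_i,v_{i+1}\}\qquad(i=1,\ldots,s).
\]
It is {\em odd} if $s$ is odd. We begin with the easy direction, which is
argued as in \cite{HHTZ}.

\begin{Lemma}\label{obstruction}
For a special odd cycle as above, the incidence vector of
$\{v_1,\ldots,v_s\}$ is a 2-cover of $\langle F_1,\ldots,F_s\rangle$ which is
not a sum of two 1-covers.
\end{Lemma}

\begin{proof}
The vector has weight 2 on each $F_i$. If it were a sum of two 1-covers, then
$v_i$ and $v_{i+1}$ would belong to different summands for every $i$, and $s$
would be even.
\end{proof}

The main theorem says that there is no other obstruction.

\begin{Theorem}[{\cite[Theorem 2.2]{HHTZ}}]\label{main}
These three properties of $\D$ are equivalent:
\par{\rm (i)} every subcomplex has a standard graded vertex cover algebra;
\par{\rm (ii)} for no subcomplex $\G$ does $A(\G)$ need a generator of
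degree $2$;
\par{\rm (iii)} $\D$ contains no special odd cycle.
\end{Theorem}

To decompose a vector $\vc\in\NN^n$, place $c_i$ {\em tokens} on the vertex
$i$. We say that a token lies in a facet, or is {\em incident} with it, if
its vertex belongs to the facet. Coloring the tokens with $k$ colors amounts
to writing $\vc$ as a sum of $k$ vectors of $\NN^n$. These vectors are all
1-covers if and only if each facet contains all $k$ colors.

\begin{Lemma}\label{exchange}
Let $\D$ be arbitrary, and suppose that a facet $F$ contains at least two red
tokens and no blue one. Then $F$ lies on a special odd cycle, or one can
exchange red and blue on a set of tokens so that the number of colors rises
in $F$ and drops in no facet.
\end{Lemma}

\begin{proof}
Ignore the tokens of all other colors. Call a facet {\em mixed} if it
contains both red and blue, and call its set of red tokens and its set of
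blue tokens its two {\em sides}. Choose a token $u_0$ in $F$ and continue by
the following rule for as long as possible:
\begin{quote}
if $\{u_0,\ldots,u_{i-1}\}\cap G_i$ is a whole side of some mixed facet
$G_i$, choose $u_i$ from the other side of $G_i$.
\end{quote}
No token or facet is chosen twice, so we stop with a set $U$ of tokens.
Exchanging red and blue on $U$ keeps every mixed facet $G$ mixed, because
$U\cap G$ is not a side of $G$. Thus the number of colors drops in no facet,
and it rises in $F$ unless $U$ contains all tokens of $F$.

In that case keep the original colors, and let $r>0$ be the first index with
$u_r$ in $F$. In the list
\[
u_0,\ G_1,\ u_1,\ \ldots,\ G_r,\ u_r
\]
every term after $u_0$ is incident with an earlier one. Walk from $u_r$ back
to $u_0$, always stepping to the {\em earliest} term incident with the
current one. By this choice, only consecutive terms of the resulting path are
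incident. Each $G_i$ on the path has one neighbor before it in the list and
one after it, so by the rule these neighbors have different colors. Since
$u_0$ and $u_r$ are both red, the path has an even number of facets.

The facet $F$ is not mixed, and it contains no token of the path except $u_0$
and $u_r$. So it closes the path to a cycle of odd length at least 3, in
which each token is incident only with its two neighboring facets. In
particular these tokens sit on distinct vertices, and we have a special odd
cycle through $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (i) implies (ii), and (ii) implies (iii) by Lemma~\ref{obstruction}.
Assume (iii), and let $\vc$ be a $k$-cover of a subcomplex $\G$, where
$k\ge1$. Color its tokens with $k$ colors so that the sum, over all facets,
of the number of colors in the facet is maximal. A facet of $\G$ has at least
$k$ tokens. If it missed one color it would repeat another, and
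Lemma~\ref{exchange} would increase the sum. Hence $\vc$ is a sum of $k$
1-covers of $\G$.
\end{proof}

The next example shows the purpose of the backward walk.

\begin{Example}
Take the facets
\[
G_1=\{1,2\},\quad G_2=\{2,3\},\quad G_3=\{1,3,4\},\quad G_4=\{4,5\},\quad
F=\{1,5\}
\]
with one token on each vertex, red on $1,3,5$ and blue on $2,4$. Starting
from $u_0=1$, the rule produces the list $1,G_1,2,G_2,3,G_3,4,G_4,5$.
Together with $F$ this is an odd cycle, but it is not special. The walk visits
only $5,G_4,4,G_3,1$, and $F$ closes this path to a special cycle of
length 3.
\end{Example}

Berge's coloring theorems are by-products. If $\D$ has no special odd cycle
and each vertex carries one token, then by Lemma~\ref{exchange} a coloring
which maximizes the above sum shows $\min\{k,|F|\}$ colors in every facet $F$.

\section{Facets outside special odd cycles}

Lemma~\ref{exchange} assumes nothing about the cycles which avoid $F$. This
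gives a version of Theorem~\ref{main} for a single facet of an arbitrary
complex. We now admit the subcomplex without facets, whose ideal $I^*$ is $S$.

\begin{Theorem}\label{local}
For a facet $F$ of $\D$ these statements are equivalent:
\par{\rm (i)} $(I^*(\G)\cap P_F)^k=I^*(\G)^k\cap P_F^k$ for all
$\G\subseteq\D$ and all $k\ge1$;
\par{\rm (ii)} the same equality holds for all $\G\subseteq\D$ and $k=2$;
\par{\rm (iii)} $F$ lies on no special odd cycle of $\D$.
\end{Theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) is trivial.

(ii) $\Rightarrow$ (iii). Suppose that $v_1,F_1,\ldots,v_s,F_s,v_1$ is a
special odd cycle with $F_s=F$, and put
$\G=\langle F_1,\ldots,F_{s-1}\rangle$. The $v_i$ with odd index form a
vertex cover of $\G$, and so do those with even index. Hence
$x_{v_1}\cdots x_{v_s}\in I^*(\G)^2\cap P_F^2$. By Lemma~\ref{obstruction}
this monomial is not in $(I^*(\G)\cap P_F)^2$.

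(iii) $\Rightarrow$ (i). The inclusion $\subseteq$ is clear. Let
$x^\vc\in I^*(\G)^k\cap P_F^k$. Then $F$ contains at least $k$ tokens of
$\vc$, and there is a $k$-coloring in which every facet of $\G$ has all
colors. Apply Lemma~\ref{exchange} until $F$ has all colors too. The facets
of $\G$ keep theirs, so $x^\vc\in(I^*(\G)\cap P_F)^k$.
\end{proof}

\begin{Corollary}\label{core}
Let $\D_0$ be the subcomplex generated by the facets of $\D$ which lie on
special odd cycles, and let $F_1,\ldots,F_p$ be the other facets. Then
\[
I^*(\D)^k=I^*(\D_0)^k\cap P_{F_1}^k\cap\cdots\cap P_{F_p}^k
\qquad\text{for all }k\ge1.
\]
In particular, $A(\D)$ is standard graded whenever $A(\D_0)$ is.
\end{Corollary}

\begin{proof}
Add $F_1,\ldots,F_p$ to $\D_0$ one at a time and use Theorem~\ref{local}.
\end{proof}

A {\em good leaf} is a facet whose intersections with the other facets form a
chain under inclusion. It lies on no special cycle of length at least 3,
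since its two neighboring facets on such a cycle would meet it in
incomparable sets. By Theorem~\ref{local}, attaching a good leaf therefore
preserves standard gradedness. This is the degree one case of
\cite[Theorem 3.6]{HHTZ}, which is proved there by a separate argument.

\end{document}
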